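\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setenumerate{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theoremet}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Var{\mathrm{Var}}
\newcommand\D{\mathcal{D}}
\newcommand\A{\mathcal{A}}
\newcommand\Nor{\mathcal{N}}
\newcommand\ind{\mathbf{1}}
\newcommand\ic{\mathbf{i}}
\newcommand\pl{\mathrm{Pl}_n}
\newcommand\plt{\mathrm{pl}_t}
\newcommand\core{\overline{\lambda}}
\newcommand\w{\mathrm{w}_e}

\title{Core size of a Plancherel random partition for an arbitrary modulus}
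\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the size of the $e$-core of a partition of $n$ under the Plancherel measure, where $e$ depends on $n$ in an arbitrary way. The sum of Gamma distributions found by Rostam, for fixed $e$ and the Poissonised measure, is a valid approximation exactly when $e=o(n^{1/3})$. The size is asymptotically normal, with explicit mean and variance, as soon as $e$ and $(4\sqrt n-e)/n^{1/4}$ go to $+\infty$. For $e=4\sqrt n-sn^{1/4}$ with $s\geq0$, the number of removed rim hooks is asymptotically Poisson with mean $s^2/8\pi$. We also obtain the limit shape of the core for growing $e$. The proofs combine cumulant estimates for a quadratic statistic of the discrete Bessel process with a de-Poissonisation inequality that involves only real parameters.
\end{abstract}

\section{Introduction}

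The \emph{Plancherel measure} $\pl$ gives to a partition $\lambda$ of $n$ the mass $\#\mathrm{Std}(\lambda)^2/n!$, where $\#\mathrm{Std}(\lambda)$ is the dimension of the corresponding irreducible representation of the symmetric group $\mathfrak S_n$. By the work of Logan--Shepp and Vershik--Kerov, a typical Young diagram is close to a deterministic shape, and its first row and column have length about $2\sqrt n$ (see~\cite{romik}). Replacing $n$ by a Poisson variable of mean $t$ yields the \emph{Poissonised} measure $\plt$, under which the set $\D(\lambda)\coloneqq\{\lambda_a-a:a\geq1\}$ is a determinantal point process~\cite{boo,johansson}.

Let $e\geq2$ be an integer (the exponential function is written $\exp$). The \emph{$e$-core} $\core$ is what remains of $\lambda$ once rim hooks of length $e$ have been removed for as long as possible. The number of removals is the \emph{$e$-weight} $\w=\w(\lambda)$, so that $|\lambda|=|\core|+e\w$. When $e$ is prime, the core determines the $e$-block of $\mathfrak S_n$ that contains $\lambda$; see~\cite{james-kerber}.

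For fixed $e$ and uniform partitions of $n$, the variable $|\core|/\sqrt n$ has a Gamma limit law, by Lulov--Pittel~\cite{lulov-pittel} and Ayyer--Sinha~\cite{ayyer-sinha}. The Plancherel counterpart is due to Rostam~\cite{rostam}. Let $\mathsf G_e$ be a sum of independent Gamma variables with shape $\frac12$ and scales $\sin\frac{k\pi}{e}$, for $1\leq k<e$. His main theorem states that
\begin{equation}\label{eq:rostam}
\frac{\pi}{4\sqrt t}|\core|\xrightarrow[t\to+\infty]{d}\mathsf G_e\qquad\text{under $\plt$, for fixed $e$.}
\end{equation}

The group $\mathfrak S_n$ has non-trivial blocks for every prime up to $n$, so one would like to let $e$ vary with $n$. Since $\w$ is also the number of hook lengths divisible by $e$, this is a question on hook statistics as well. In that direction, Bufetov~\cite{bufetov} proved a law of large numbers for the number of hooks of a fixed length. Han--Xiong~\cite{han-xiong} gave an exact formula for the expected number of hooks of any length, and its asymptotic expansion when the length is fixed. We know of no published limit law for $|\core|$ under the Plancherel measure when $e$ is unbounded.

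\medskip
In this paper we treat all values of $e$, under the measure $\pl$ itself. Write $u_+\coloneqq\max(u,0)$ and let $J_x$ be the Bessel function of order $x$. Put $q(s)\coloneqq\frac1\pi\arccos\frac{|s|}{2}$ for $|s|\leq2$ and $q(s)\coloneqq0$ otherwise. For $a,b\in[0,\frac12]$ let
\[
G(a,b)\coloneqq2\int_0^{1/2}\min(u,a)\min(u,b)\,du,
\]
which equals $ab(1-b)-a^3/3$ if $a\leq b$. For $c>0$ we define
\[
M(c)\coloneqq\frac{4c}{\pi^2}-\frac{c^2}{24}+\frac{c^2}{4\pi^2}\sum_{k\geq1}\frac{J_0(4\pi k/c)^2}{k^2},
\qquad
V(c)\coloneqq\sum_{j\geq1}\int_\R G\bigl(q(s),q(s+jc)\bigr)\,ds.
\]

\begin{theoremet}\label{thm:main}
Let $e=e(n)\geq2$ be any sequence of integers and put $s_n\coloneqq(4\sqrt n-e)/n^{1/4}$. Under $\pl$, the following convergences hold as $n\to+\infty$, in distribution and for all moments.
\begin{enumerate}
\item If $e$ is constant then $\frac{\pi}{4\sqrt n}|\core|\to\mathsf G_e$.
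\item If $e\to+\infty$ and $s_n\to+\infty$ then
\[
\frac{|\core|-nM(e/\sqrt n)}{e\,n^{1/4}\sqrt{V(e/\sqrt n)}}\longrightarrow\Nor,
\]
where $\Nor$ is a standard Gaussian variable.
\item If $s_n\to s\in[-\infty,+\infty)$ then $\w=(n-|\core|)/e$ converges to a Poisson variable of mean $s_+^2/(8\pi)$.
\end{enumerate}
\end{theoremet}

Every sequence $e(n)$ has a subsequence of one of these three kinds, so the list is complete. In particular, the conditions in (b) are necessary for asymptotic normality. Part (a), which was expected in~\cite{rostam}, is included for completeness and is deduced from~\eqref{eq:rostam}; the substance of the theorem lies in (b) and (c).

By (c), the probability that $\lambda$ is itself an $e$-core tends to $\exp(-s_+^2/8\pi)$. For prime $e$, this probability is the proportion of the dimension of the group algebra taken by the blocks of defect zero. The window has width $n^{1/4}$, although the longest hook fluctuates only on the scale $n^{1/6}$. Part (b) gives the exact range in which Rostam's law remains valid.

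\begin{theoremet}\label{thm:range}
Under $\pl$, the Kolmogorov distance between $\frac{\pi}{4\sqrt n}|\core|$ and $\mathsf G_{e}$ tends to $0$ if and only if $e=o(n^{1/3})$.
\end{theoremet}

The behaviour of the rim of $\core$ is raised as a further problem in~\cite{rostam}, and our estimates give its first order for growing $e$. Let $\omega_\lambda:\R\to\R$ be the rim of $\lambda$ in the Russian convention, with boxes of area $2$.

\begin{theoremet}\label{thm:shape}
Under $\pl$, the following convergences hold in probability, uniformly in $s\in\R$.
\begin{enumerate}
\item If $e\to+\infty$ and $e=o(\sqrt n)$ then $R^{-1}\omega_{\core}(Rs)\to\E|\Nor-s|$, where $R\coloneqq\frac1\pi\sqrt{8e}\,n^{1/4}$.
\item If $e/\sqrt n\to c\in(0,+\infty)$ then
\[
\frac{\omega_{\core}(s\sqrt n)}{\sqrt n}\longrightarrow\int_s^{s+c}\E\Bigl|\sum_{j\geq0}\mathsf B_{u+jc}-\sum_{j<0}(1-\mathsf B_{u+jc})\Bigr|\,du,
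\]
where the $\mathsf B_u$ are independent Bernoulli variables, of mean $q(u)$ for $u\geq0$ and $1-q(u)$ for $u<0$.
\end{enumerate}
\end{theoremet}

The proof of~\eqref{eq:rostam} applies a central limit theorem to a vector of dimension $e$, which is no longer possible when $e$ grows. We estimate instead the cumulants of $|\core|$, seen as a quadratic form in the occupation variables of $\D(\lambda)$. For linear statistics of determinantal processes, the method of cumulants goes back to Costin--Lebowitz~\cite{costin-lebowitz} and Soshnikov~\cite{soshnikov}. We also borrow two familiar devices: bounding a cyclic trace by two Hilbert--Schmidt norms, as in~\cite{breuer-duits}, and summing along a spanning tree, as in~\cite{fmn}. Pointwise bounds on the kernel close to ours appear in~\cite{bufetov,tolmachov}.

To return to $\pl$ we use Cauchy's formula, as in the analytic de-Poissonisation of~\cite{jacquet-szpankowski,boo}. That method asks for estimates at complex $t$. We observe that the relevant moments are entire functions of exponential type in $\sqrt t$, so that the complex estimates follow from the real ones. For another approach to de-Poissonisation from real parameters, see~\cite{zacharovas}.

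\medskip
The paper is organised as follows. Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:kernel} contains the estimates on the kernel. In Section~\ref{sec:cumulants} we compute the moments under $\plt$. Section~\ref{sec:size} transfers them to $\pl$ and proves Theorems~\ref{thm:main} and~\ref{thm:range}, and Section~\ref{sec:shape} proves Theorem~\ref{thm:shape}. The proofs of two analytic lemmas are deferred to the appendix.

\section{Setting}\label{sec:setting}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The implied constants may depend on the order of a moment or of a cumulant and on fixed exponents, but never on $n$, $t$, $e$ or on points of $\Z$. The parameter $t$ is assumed large, and congruences are modulo $e$.

\subsection{Cores}

For $x\in\Z$ let $\eta_x\coloneqq\ind_{x\in\D(\lambda)}$ and $\hat\eta_x\coloneqq\eta_x-\ind_{x<0}$. The sequence $\hat\eta$ has finite support, and
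\begin{equation}\label{eq:charge}
\sum_x\hat\eta_x=0,\qquad\sum_xx\hat\eta_x=|\lambda|.
\end{equation}
The function $\omega_\lambda$ has slope $1-2\eta_x$ on $(x,x+1)$ and agrees with $|\cdot|$ far from $0$.

Removing an $e$-rim hook moves a point $x$ of $\D(\lambda)$ to a vacant site $x-e$; see~\cite[\S2.7]{james-kerber}. Such a move lowers the sum below by one, and this sum vanishes for a core. Hence
\begin{equation}\label{eq:weight}
\w=\sum_{(x,y)\in\A}\eta_x(1-\eta_y),\qquad\A\coloneqq\{(x,y)\in\Z^2:x>y,\ x\equiv y\}.
\end{equation}
The moves preserve the integers
\[
r_x\coloneqq\sum_{j\geq0}\eta_{x+je}-\sum_{j<0}(1-\eta_{x+je}).
\]
We have $r_{x+e}=r_x-1$, and $x\in\D(\core)$ if and only if $r_x\geq1$. For $0\leq i<e$ the integer $r_i=\sum_{x\equiv i}\hat\eta_x$ is the $x_i(\lambda)$ of~\cite[\S3]{rostam}, where one finds the classical identity
\begin{equation}\label{eq:size}
|\core|=\frac e2\sum_{i=0}^{e-1}r_i^2+\sum_{i=0}^{e-1}ir_i.
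\end{equation}

\subsection{Plancherel measure}

The expectations under $\plt$ and $\pl$ are denoted by $\E_t$ and $\E^{(n)}$. Throughout,
\[
N\coloneqq2\sqrt t,\qquad\ell\coloneqq\log N,\qquad L\coloneqq N/e,\qquad d\coloneqq2N-e,
\]
and $J_x,J'_x$ stand for $J_x(N),J_x'(N)$. Recall that $J_{-x}=(-1)^xJ_x$ and $\sum_{z\in\Z}J_{x+z}J_{y+z}=\ind_{x=y}$. By~\cite[Theorem 2 and Proposition 2.9]{boo}, for distinct integers $x_1,\dots,x_m$ we have
\begin{equation}\label{eq:boo}
\E_t[\eta_{x_1}\cdots\eta_{x_m}]=\det\bigl[K(x_a,x_b)\bigr]_{a,b},
\end{equation}
where
\begin{equation}\label{eq:kernel}
K(x,y)\coloneqq\sum_{z\geq1}J_{x+z}J_{y+z}=\frac N2\,\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y},
\end{equation}
the last expression being for $x\neq y$. The operator $K$ is an orthogonal projection, so that
\[
\rho_x\coloneqq\E_t\eta_x=\sum_{z>x}J_z^2,\qquad v_x\coloneqq\rho_x(1-\rho_x)=\sum_{y\neq x}K(x,y)^2.
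\]
We put $\xi_x\coloneqq\eta_x-\rho_x$ and write $\kappa(x_1,\dots,x_m)$ for the joint cumulant of $\xi_{x_1},\dots,\xi_{x_m}$ under $\plt$. Thus $\kappa(x,x)=v_x$, and $\kappa(x,y)=-K(x,y)^2$ for $x\neq y$. By~\eqref{eq:charge} we have $\sum_x\xi_x=0$, so that $\kappa$ sums to zero in each variable. For fixed $t$, all $L^p$ norms of $\xi_x$ and $\hat\eta_x$ decay exponentially in $|x|$, which justifies the rearrangements of series made below.

\subsection{Normalising constants}

Let $Z$ be the difference of two independent variables with the arcsine density $1/(\pi\sqrt{4-s^2})$ on $(-2,2)$. Its characteristic function is $\alpha\mapsto J_0(2\alpha)^2$. We define
\[
\mu_t\coloneqq\sum_{j\geq1}\E(\sqrt tZ-je)_+,\qquad\chi_t\coloneqq t-e\mu_t,\qquad\sigma_t^2\coloneqq\sqrt t\,V(e/\sqrt t).
\]
Let $\beta$ be the $1$-periodic function equal to $u(1-u)$ on $[0,1]$. The next lemma is proved in \S\ref{app:constants}.

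\begin{lemma}\label{lem:constants}
\begin{enumerate}
\item If $T$ is a symmetric random variable with finite variance and characteristic function $\varphi$ then, with $\alpha_k\coloneqq2\pi k/e$,
\[
\sum_{j\geq1}\E(T-je)_+=\frac{\E T^2}{4e}-\frac1{2\pi}\int_0^\infty\frac{1-\varphi(\alpha)}{\alpha^2}\,d\alpha+\frac1e\sum_{k\geq1}\frac{1-\varphi(\alpha_k)}{\alpha_k^2}.
\]
\item We have $M(c)=\frac{4c}{\pi^2}-\frac{c^2}4\E\beta(Z/c)$ and $\chi_t=tM(e/\sqrt t)$. Moreover, $|\chi_t|\leq e\sqrt t$ and $|\chi_t-\chi_{t'}|\leq e|\sqrt t-\sqrt{t'}|$.
\item As $u\downarrow0$ we have $\Prob(Z>4-u)\sim\frac{u}{4\pi}$ and $\E(Z-4+u)_+\sim V(4-u)\sim\frac{u^2}{8\pi}$. As $c\downarrow0$ we have $V(c)\sim\frac4{\pi^2c}$. The function $cV(c)/(4-c)^2$ extends to a positive continuous function on $[0,4]$. In particular, $\sigma_t^2\asymp d^2/e$ when $d>0$.
\end{enumerate}
\end{lemma}

\section{Estimates for the discrete Bessel kernel}\label{sec:kernel}

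For $x\in\Z$ we define $q_x\coloneqq q(x/\sqrt t)$ and
\begin{align*}
\delta_x&\coloneqq\bigl|N-|x|\bigr|+N^{1/3},&\gamma_x&\coloneqq\exp\bigl(-(|x|-N)_+/N^{1/3}\bigr),\\
g_x&\coloneqq\gamma_x\bigl(\delta_x^{-1/2}+N^{-1/2}\bigr),&u_x&\coloneqq\gamma_xN^{-1/2}\bigl((N-|x|)_++N^{1/3}\bigr)^{1/2}.
\end{align*}
Note that $\sum_x\gamma_x\lesssim N$, $\sum_xg_x^2\lesssim\ell$, $g_x^2\lesssim N^{-1/3}$ and $q_x\lesssim u_x\lesssim\gamma_x$. We need the following form of the classical uniform asymptotics of Bessel functions; see \S\ref{app:bessel}.

\begin{lemma}\label{lem:bessel}
For all $x\in\Z$ we have $|J_x|\lesssim\gamma_xN^{-1/4}\delta_x^{-1/4}$ and $|J'_x|\lesssim\gamma_xN^{-3/4}\delta_x^{1/4}$. If $|x|\leq N-N^{1/3}$, write $x=N\cos\theta_x$ with $0<\theta_x<\pi$ and $\phi_x\coloneqq N\sin\theta_x-x\theta_x-\frac\pi4$. Then
\[
J_x=\sqrt{\tfrac{2}{\pi N\sin\theta_x}}\Bigl(\cos\phi_x+O\bigl(\tfrac1{Nq_x^3}\bigr)\Bigr),\qquad
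J'_x=-\sqrt{\tfrac{2\sin\theta_x}{\pi N}}\Bigl(\sin\phi_x+O\bigl(\tfrac1{Nq_x^3}\bigr)\Bigr).
\]
\end{lemma}

Summing the square of the first bound, we get
\begin{equation}\label{eq:density}
v_x\leq\E_t|\hat\eta_x|\leq\sum_{z\geq|x|}J_z^2\lesssim u_x.
\end{equation}
Since $\gamma$ is unimodal, for $e\leq2N$ and every $i$ we deduce that
\begin{equation}\label{eq:runner}
\sum_{x\equiv i}v_x\lesssim\sum_{x\equiv i}\gamma_x\lesssim L.
\end{equation}

\begin{lemma}\label{lem:global}
For $x\neq y$ we have
\begin{equation}\label{eq:pointwise}
|K(x,y)|\lesssim\frac{\gamma_x\gamma_y}{|x-y|}+g_xg_y.
\end{equation}
The matrix $P(x,y)\coloneqq|K(x,y)|\ind_{x\neq y}$ has operator norm $O(\ell)$, and for $h\geq1$,
\begin{equation}\label{eq:tail}
\sum_{|x-y|\geq h}K(x,y)^2\lesssim\frac Nh+\ell^2.
\end{equation}
\end{lemma}

\begin{proof}
The relation $J_{x+1}=\frac xNJ_x-J'_x$ turns~\eqref{eq:kernel} into
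\begin{equation}\label{eq:kernel2}
K(x,y)=\frac N2\,\frac{J'_xJ_y-J_xJ'_y}{x-y}-\frac12J_xJ_y.
\end{equation}
As $|\delta_x^{1/4}-\delta_y^{1/4}|\leq|x-y|^{1/4}$, we have $(\delta_x/\delta_y)^{1/4}+(\delta_y/\delta_x)^{1/4}\leq2+|x-y|^{1/2}(\delta_x\delta_y)^{-1/4}$. Lemma~\ref{lem:bessel} therefore gives
\[
|K(x,y)|\lesssim\gamma_x\gamma_y\Bigl(|x-y|^{-1}+\bigl(|x-y|^{-1/2}+N^{-1/2}\bigr)(\delta_x\delta_y)^{-1/4}\Bigr),
\]
and~\eqref{eq:pointwise} follows from the inequality $2ab\leq a^2+b^2$. The first term in~\eqref{eq:pointwise} is a symmetric matrix with row sums $O(\ell)$, and the second one has rank one and norm $O(\ell)$. This bounds $\|P\|$. Squaring and summing~\eqref{eq:pointwise} gives~\eqref{eq:tail}.
\end{proof}

We call $x$ \emph{regular} if $|x|\leq N-\sqrt N$. In this case
\[
q_x\asymp u_x\asymp\sin\theta_x\asymp\sqrt{\delta_x/N}\gtrsim N^{-1/4}.
\]
For $a\in[0,\frac12]$, the covariance of the discrete sine process of density $a$ is given by $\kappa^a(0)\coloneqq a(1-a)$ and $\kappa^a(h)\coloneqq-\sin^2(\pi ah)/(\pi h)^2$ for $h\neq0$. These are the Fourier coefficients of $\min(|u|,a)$ on $[-\frac12,\frac12]$, thus
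\begin{equation}\label{eq:parseval}
\sum_h\kappa^a(h)=0,\qquad\sum_h\kappa^a(h)\kappa^b(h)=G(a,b).
\end{equation}
The closed formula for $G$ shows that $ab/3\leq G(a,b)\leq ab$.

\begin{lemma}\label{lem:local}
If $x$ is regular then $\sum_{h\in\Z}|\kappa(x,x+h)-\kappa^{q_x}(h)|\lesssim N^{-1/16}q_x$.
\end{lemma}

\begin{proof}
Write $a\coloneqq q_x$ and $H\coloneqq N^{1/8}/a$, so that $H\lesssim N^{3/8}=o(\delta_x)$. As a function of a real variable $x$, the phase $\phi_x$ has first derivative $-\theta_x$ and second derivative $1/(N\sin\theta_x)$. Hence, for $1\leq|h|\leq H$,
\[
\phi_{x+h}-\phi_x=-h\theta_x+O\Bigl(\frac{h^2}{Na}\Bigr),\qquad\frac{\sin\theta_{x+h}}{\sin\theta_x}=1+O\Bigl(\frac{|h|}{Na^2}\Bigr).
\]
Inserting Lemma~\ref{lem:bessel} in~\eqref{eq:kernel2} and using $H\geq1/a$, we find
\[
K(x,x+h)-\frac{\sin h\theta_x}{\pi h}=O\Bigl(\frac1{|h|Na^3}+\frac H{Na}\Bigr).
\]
For $|h|>H$ we use~\eqref{eq:pointwise} instead. Since $a\gtrsim N^{-1/4}$, we obtain
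\[
\sum_{h\neq0}\Bigl(K(x,x+h)-\frac{\sin h\theta_x}{\pi h}\Bigr)^2\lesssim\frac1{N^2a^6}+\frac{H^3}{N^2a^2}+\frac1H+\frac{\ell}{Na^2}\lesssim aN^{-1/8}.
\]
Each of the two sequences being compared has a sum of squares $O(a)$, and $\sin^2h\theta_x=\sin^2\pi ah$. The Cauchy--Schwarz inequality gives the claim for the terms $h\neq0$. The term $h=0$ follows because both covariances sum to zero.
\end{proof}

\section{Cumulant calculations}\label{sec:cumulants}

The whole section takes place under $\plt$. Limits are taken along arbitrary sequences of pairs $(t,e)$ with $t\to+\infty$.

\subsection{Joint cumulants}

Let $\psi(h)\coloneqq\min(1,|h|/e)$.

\begin{lemma}\label{lem:cumulants}
Let $m\geq2$. For every $x_1\in\Z$ we have
\begin{equation}\label{eq:cum1}
\sum_{x_2,\dots,x_m}|\kappa(x_1,\dots,x_m)|\lesssim v_{x_1}\ell^{m-2}.
\end{equation}
If $e\leq2N$ then
\begin{equation}\label{eq:cum2}
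\sum_{x_1,\dots,x_m}|\kappa(x_1,\dots,x_m)|\,\psi\bigl(\max_ax_a-\min_ax_a\bigr)\lesssim L\ell^m.
\end{equation}
\end{lemma}

\begin{proof}
For integers $x_1,\dots,x_m$, not necessarily distinct, let $\widetilde K_{ab}\coloneqq K(x_a,x_b)-\ind_{a>b}\ind_{x_a=x_b}$. Then $\E_t\prod_a\eta_{x_a}=\det\widetilde K$. Indeed, if $a<b$ are consecutive occurrences of the same integer, the difference of rows $a$ and $b$ is the $a$-th unit vector. The index $a$ can thus be deleted, and we are reduced to~\eqref{eq:boo}. The same formula holds for all subfamilies, so that the relation between moments and cumulants yields
\[
\kappa(x_1,\dots,x_m)=(-1)^{m-1}\sum_\tau\prod_{a=1}^m\widetilde K_{a,\tau(a)},
\]
where $\tau$ runs over the $m$-cycles. Note that $|\widetilde K_{ab}|\leq(I+P)(x_a,x_b)$.

If all the $x_a$ are equal, each product contains both $\rho_{x_1}$ and $\rho_{x_1}-1$, so its absolute value is at most $v_{x_1}$. For each $\tau$, the other terms of~\eqref{eq:cum1} contribute at most
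\[
(I+P)^m(x_1,x_1)-1=\sum_{j=2}^m\binom mjP^j(x_1,x_1).
\]
The column of $P$ of index $x_1$ has squared norm $v_{x_1}$, so $P^j(x_1,x_1)\leq\|P\|^{j-2}v_{x_1}$. This proves~\eqref{eq:cum1}.

Now let $\widetilde P(x,y)\coloneqq\sqrt{\psi(x-y)}P(x,y)$. By~\eqref{eq:tail}, its Hilbert--Schmidt norm satisfies
\[
\|\widetilde P\|_{\mathrm{HS}}^2=\frac1e\sum_{h=1}^e\sum_{|x-y|\geq h}K(x,y)^2\lesssim L\ell+\ell^2\lesssim L\ell^2.
\]
If the $x_a$ are not all equal, each of the two arcs of $\tau$ between a minimal and a maximal point has a step of length at least $(\max_ax_a-\min_ax_a)/m$. The sum~\eqref{eq:cum2} is thus bounded by $O(1)$ traces of products of two factors $\widetilde P$ and $m-2$ factors $I+P$. Each trace is at most $\|\widetilde P\|_{\mathrm{HS}}^2\|I+P\|^{m-2}\lesssim L\ell^m$.
\end{proof}

We substitute $\eta=\rho+\xi$ in~\eqref{eq:weight} and use $|\lambda|=t+\sum_xx\xi_x$. This gives
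\begin{equation}\label{eq:decomposition}
\frac{|\core|-\chi_t}{e}=(\mu_t-w^\circ)+\Lambda+U,
\end{equation}
where
\[
w^\circ\coloneqq\sum_{(x,y)\in\A}\rho_x(1-\rho_y),\qquad\Lambda\coloneqq\sum_xb_x\xi_x,\qquad U\coloneqq\sum_{(x,y)\in\A}\xi_x\xi_y,
\]
with $b_x\coloneqq x/e-a_x$ and $a_x\coloneqq\sum_{j\geq1}(1-\rho_{x-je}-\rho_{x+je})$. We examine the three terms in turn.

\subsection{The constant term}

\begin{lemma}\label{lem:mean}
For all $e\geq2$ we have $w^\circ=\mu_t+O(N^{-1/3}+1/e)$.
\end{lemma}

\begin{proof}
Let $X,Y$ be independent with $\Prob(X=z)=\Prob(Y=z)=J_z^2$. Then $\rho_x=\Prob(X>x)$ and $1-\rho_y=\Prob(Y\leq y)$, so that $w^\circ=\sum_{j\geq1}\E(X-Y-je)_+$. By the addition theorem~\cite[10.23.7]{nist}, the characteristic function of $X-Y$ is $J_0(2N\sin\frac\alpha2)^2$. That of $\sqrt tZ$ is $J_0(N\alpha)^2$, and in particular both variables have second moment $N^2$. Lemma~\ref{lem:constants}(a) gives
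\[
w^\circ-\mu_t=\frac1{2\pi}\int_0^\infty\Phi(\alpha)\,d\alpha-\frac1e\sum_{k\geq1}\Phi(\alpha_k),\qquad\Phi(\alpha)\coloneqq\frac{J_0(2N\sin\frac\alpha2)^2-J_0(N\alpha)^2}{\alpha^2}.
\]
The function $J_0(u)^2$ and its derivative are $O(1/(1+|u|))$. For $0<\alpha\leq\pi$, the two arguments are of order $N\alpha$ and differ by $O(N\alpha^3)$, thus $|\Phi(\alpha)|\lesssim\min(1,1/(N\alpha^3))$. This majorant is non-increasing, so the range $\alpha\leq\pi$ contributes $O(N^{-1/3})$ to both terms. For $j\geq1$ and $|\alpha-2\pi j|\leq\pi$ we have $|\Phi(\alpha)|\lesssim j^{-2}/(1+N|\alpha-2\pi j|)$. This range contributes $O\bigl(j^{-2}(\ell/N+1/e)\bigr)$, and it remains to sum over $j$.
\end{proof}

\subsection{The linear term}

\begin{lemma}\label{lem:linear}
Assume that $e\leq2N$. We have $\E_tr_x=-x/e+O(1)$ for all $x$, and $\|\Lambda\|_{p}\lesssim\ell\sqrt L$ for every $p<\infty$.
\end{lemma}

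\begin{proof}
The function $\E_tr_x=\rho_x-a_x$ is non-increasing in $x$, since $\rho$ is, and it drops by $1$ when $x$ increases by $e$. Moreover $a_0=\sum_{j\geq1}J_{je}^2\in[0,1]$. This gives the first claim and shows that $b_x=O(1)$.

Suppose that $0<h=x-y\leq e$. Then $0\leq a_x-a_y\leq\sum_zJ_z^2$, where $z$ runs over $\{y+1,\dots,x\}+e\Z$. This set has $O(hL)$ points in $[-2N,2N]$, and the points outside contribute $O(1/N)$. The sum of $\delta_z^{-1/2}$ over any $k$ integers is $O(\sqrt k)$, so Lemma~\ref{lem:bessel} gives $a_x-a_y\lesssim\sqrt{hL/N}=\sqrt{h/e}$. Since $b$ is bounded, we conclude that
\[
(b_x-b_y)^2\lesssim\psi(x-y)\qquad\text{for all }x,y.
\]
As $\kappa$ sums to zero in each variable, the variance of $\Lambda$ is $-\frac12\sum_{x,y}\kappa(x,y)(b_x-b_y)^2$, and its cumulant of order $m\geq3$ is
\[
\sum_{x_1,\dots,x_m}\kappa(x_1,\dots,x_m)\,b_{x_1}(b_{x_2}-b_{x_1})(b_{x_3}-b_{x_1})\prod_{a\geq4}b_{x_a}.
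\]
By~\eqref{eq:cum2}, the cumulant of order $m\geq2$ is $O(L\ell^m)$, hence $O((\ell\sqrt L)^m)$ because $L\geq\frac12$. As $\Lambda$ is centred, the same bound holds for its moments.
\end{proof}

\subsection{The quadratic term}

In this subsection we fix $\epsilon>0$ and assume that
\begin{equation}\label{eq:far}
d\geq N^{1/2+\epsilon}.
\end{equation}
Since $\sigma_t^2\asymp d^2/e=Ld^2/N$, we have
\begin{equation}\label{eq:scales}
\sigma_t^2\gtrsim LN^{2\epsilon}\gtrsim N^{2\epsilon},\qquad L/\sigma_t\lesssim e^{-1/2}+N^{-\epsilon},
\end{equation}
where the last bound is obtained by separating the cases $e\leq N$ and $e>N$.

\begin{lemma}\label{lem:variance}
We have $\Var_tU=(1+o(1))\sigma_t^2+O(L^2)$ and $S\coloneqq\sum_{(x,y)\in\A}v_xv_y\lesssim\sigma_t^2$.
\end{lemma}

\begin{proof}
For each $j$, the function $s\mapsto G\bigl(q(s),q(s+je/\sqrt t)\bigr)$ has total variation $O(1)$, and it vanishes if $j\geq2L$. Comparing sums with integrals, we get
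\begin{equation}\label{eq:riemann}
\sum_{(x,y)\in\A}G(q_x,q_y)=\sigma_t^2+O(L)\sim\sigma_t^2.
\end{equation}

Let $\A'\subseteq\A$ be the set of pairs with at least one point that is not regular. If $\bigl||x|-N\bigr|\leq\sqrt N$ then $u_x\lesssim N^{-1/4}$. Moreover, any $y\equiv x$ with $y\neq x$ then satisfies $|y|\geq e-|x|\geq N-2d$, so that $u_y\lesssim\gamma_y\sqrt{d/N}$. The sum of the $u_x$ over $|x|>N+\sqrt N$ is smaller than any power of $N$. Using~\eqref{eq:runner}, we obtain
\begin{equation}\label{eq:irregular}
\sum_{(x,y)\in\A'}u_xu_y\lesssim N^{1/4}L\sqrt{d/N}\asymp\sigma_t^2\bigl(\sqrt N/d\bigr)^{3/2}=o(\sigma_t^2).
\end{equation}
Outside $\A'$ we have $v_xv_y\lesssim q_xq_y\lesssim G(q_x,q_y)$, which proves the bound on $S$.

We now expand $\Var_tU$ in joint cumulants. Since $x-y\geq e$ on $\A$, those of order four contribute $O(L\ell^4)=o(\sigma_t^2)$ by~\eqref{eq:cum2}. What remains is $\sum_{(x,y)\in\A}T(x,y)$, where
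\[
T(x,y)\coloneqq\sum_{\substack{h\equiv h'\\x+h\neq y+h'}}\kappa(x,x+h)\,\kappa(y,y+h').
\]
We have $|T(x,y)|\leq4v_xv_y$. By~\eqref{eq:irregular}, the pairs in $\A'$ are thus negligible here, as they are in~\eqref{eq:riemann}. For regular $x$ and $y$, Lemma~\ref{lem:local} allows us to replace the two covariances by $\kappa^{q_x}(h)$ and $\kappa^{q_y}(h')$, with a total error $O(N^{-1/16}q_xq_y)$. The terms $h=h'$ then sum to $G(q_x,q_y)$ by~\eqref{eq:parseval}. In the other terms $|h|$ or $|h'|$ is at least $e/2$, so they sum to $O(1/e)$. Therefore
\[
T(x,y)=\bigl(1+O(N^{-1/16})\bigr)G(q_x,q_y)+O(1/e).
\]
There are $O(NL)$ pairs in $\A\setminus\A'$, and we conclude by~\eqref{eq:riemann}.
\end{proof}

\begin{lemma}\label{lem:higher}
For $k\geq2$, the cumulant of order $k$ of $U$ is $O\bigl(\sigma_t^2(L+\ell^2)^{k-2}+L\ell^{2k}\bigr)$.
\end{lemma}

\begin{proof}
By the formula of Leonov--Shiryaev~\cite{leonov-shiryaev} for cumulants of products, this cumulant is
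\[
\sum_\Pi\ \sum_{(x_1,x_2),\dots,(x_{2k-1},x_{2k})\in\A}\ \prod_{B\in\Pi}\kappa(x_a:a\in B).
\]
Here $\Pi$ runs over the set partitions of $\{1,\dots,2k\}$ for which the following graph is connected: the vertices are the blocks, and for each $a\leq k$ an edge joins the blocks of $2a-1$ and $2a$. As $\xi$ is centred we may assume that $\Pi$ has no singleton, so it has $\nu\leq k$ blocks.

If $\nu=1$ then the inner sum is $O(L\ell^{2k})$ by~\eqref{eq:cum2}. If $\nu\geq2$, we take absolute values, choose a spanning tree, and keep the constraint $(x_{2a-1},x_{2a})\in\A$ only for its edges. In a leaf $B$, exactly one variable is constrained, and it lies in a prescribed residue class. By~\eqref{eq:cum1} and~\eqref{eq:runner}, the sum over the variables of $B$ is $O(L\ell^{|B|-2})$, uniformly in the other variables. We remove leaves in this way until two blocks $B,B'$ are left. By~\eqref{eq:cum1} they contribute $O(S\ell^{|B|+|B'|-4})$. The inner sum is thus $O(SL^{\nu-2}\ell^{2(k-\nu)})$, and $S\lesssim\sigma_t^2$.
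\end{proof}

\begin{proposition}\label{prop:gauss}
Under~\eqref{eq:far}, each moment of $(|\core|-\chi_t)/(e\sigma_t)$ is bounded. If moreover $e\to+\infty$, these moments converge to those of $\Nor$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:mean} and~\ref{lem:linear} and by~\eqref{eq:scales}, the first two terms of~\eqref{eq:decomposition} are $o(\sigma_t)$ in every $L^p$. It thus suffices to consider $U/\sigma_t$. By~\eqref{eq:tail} we have $\E_tU=-\sum_{\A}K(x,y)^2=O(L+\ell^2)$. The ratio $(L+\ell^2)/\sigma_t$ is bounded, and tends to $0$ if $e\to+\infty$. By Lemmas~\ref{lem:variance} and~\ref{lem:higher}, the cumulants of $U/\sigma_t$ are bounded, and if $e\to+\infty$ they tend to $0,1,0,0,\dots$
\end{proof}

\subsection{Near the threshold}

We write $(w)_k\coloneqq w(w-1)\cdots(w-k+1)$. In the next statement $d$ may be negative.

\begin{proposition}\label{prop:poisson}
If $d\leq N^{1/2+o(1)}$ then $\E_t(\w)_k=\mu_t^k+O(N^{-1/7})$ for every $k\geq1$.
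\end{proposition}

\begin{proof}
Let $W$ be the (possibly empty) set of integers $x$ with $e-N-\sqrt N\leq x\leq N+\sqrt N$, and let $w'\coloneqq\sum_{x\in W}\eta_x(1-\eta_{x-e})$. Since $e>N+\sqrt N$, formula~\eqref{eq:weight} shows that $\w=w'$ unless $\hat\eta_x\neq0$ for some $|x|>N+\sqrt N$. By~\eqref{eq:density}, this event has probability smaller than any power of $N$. As $0\leq w'\leq\w\leq|\lambda|$, the Cauchy--Schwarz inequality allows us to replace $\w$ by $w'$. In the same way, \eqref{eq:density} and Lemma~\ref{lem:mean} give
\begin{equation}\label{eq:truncated}
\sum_{x\in W}\rho_x(1-\rho_{x-e})=\mu_t+O(N^{-1/3}).
\end{equation}
We have $\#W\leq N^{1/2+o(1)}$, and by~\eqref{eq:density} both $\rho_x$ and $1-\rho_{x-e}$ are at most $N^{-1/4+o(1)}$ on $W$. In particular, $\mu_t\leq N^{o(1)}$.

Now $\E_t(w')_k$ is the sum of $\E_t\prod_a\eta_{x_a}(1-\eta_{x_a-e})$ over distinct $x_1,\dots,x_k\in W$. By~\eqref{eq:boo} and multilinearity, each term is a determinant of size $2k$. Its diagonal entries are the $\rho_{x_a}$ and the $1-\rho_{x_a-e}$, and its other entries are the corresponding values of $\pm K$. By~\eqref{eq:pointwise}, an entry indexed by two points at distance at least $N^{1/3}$ is $O(N^{-1/3})$. Since $K$ and $I-K$ are non-negative operators, an entry indexed by two points of $W$, or by two points of $W-e$, is bounded by the geometric mean of two diagonal entries. So all the entries are bounded by $N^{-1/4+o(1)}$.

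The tuples of $W^k$ with $|x_a-x_b|<N^{1/3}$ for some $a\neq b$ therefore contribute at most
\[
N^{(k-1)/2}\,N^{1/3}\,N^{-k/2}\,N^{o(1)}=N^{-1/6+o(1)},
\]
both to $\E_t(w')_k$ and to the $k$-th power of the sum~\eqref{eq:truncated}. For any other tuple, the determinant differs from the product of its diagonal entries by at most $N^{-2/3-(2k-2)/4+o(1)}$. These errors also add up to at most $N^{-1/6+o(1)}$, and~\eqref{eq:truncated} concludes the proof.
\end{proof}

\section{Size of the core of a random partition of \texorpdfstring{$n$}{n}}\label{sec:size}

\subsection{De-Poissonisation}

\begin{definition}
A \emph{polynomial statistic of degree at most $k$} is a polynomial of degree at most $k$ in finitely many sums $\sum_xf_x\hat\eta_x$, where each sequence $(f_x)$ has at most polynomial growth.
\end{definition}

By~\eqref{eq:charge} and~\eqref{eq:size}, the statistics $|\lambda|$ and $r_i$ have degree $1$, while $|\core|$ and $\w$ have degree at most $2$, whatever the value of $e$.

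\begin{proposition}\label{prop:depoisson}
Let $k,A\geq1$ and $0<\epsilon<\frac12$. There is a constant $C=C(k,A,\epsilon)$ such that, for every $n\geq2$ and every polynomial statistic $F$ of degree at most $k$ satisfying $|F(\lambda)|\leq(n+|\lambda|)^A$ for all partitions $\lambda$, we have
\[
|\E^{(n)}F|\leq C\Delta,\qquad\text{where}\quad\Delta\coloneqq\frac1n+\sup_{|\sqrt t-\sqrt n|\leq n^\epsilon}|\E_tF|.
\]
\end{proposition}

\begin{proof}
The function $f(z)\coloneqq\exp(-z^2)\sum_{m\geq0}z^{2m}\E^{(m)}F/m!$ is entire and even, and $f(\sqrt t)=\E_tF$. We first prove that
\begin{equation}\label{eq:type}
|f(z)|\leq C_F\exp(8k|z|)\qquad(z\in\mathbb C),
\end{equation}
for some constant $C_F$ that may depend on $F$. For distinct $x_1,\dots,x_j$, formula~\eqref{eq:boo} gives
\[
\E_t[\hat\eta_{x_1}\cdots\hat\eta_{x_j}]=\det\bigl[K(x_a,x_b)-\ind_{a=b}\ind_{x_a<0}\bigr].
\]
The entry $(a,b)$ is $\sum_{m\geq1}J_{x_a+m}J_{x_b+m}$ if $x_a\geq0$, and $-\sum_{m\leq0}J_{x_a+m}J_{x_b+m}$ if $x_a<0$. By~\cite[10.14.4]{nist}, for complex $z$ we have
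\[
|J_m(2z)|\leq\frac{|z|^{|m|}}{|m|!}\exp(2|z|)\leq2^{-|m|}\exp(4|z|).
\]
The determinant is thus an entire function of $z=\sqrt t$, bounded by $j!\,2^j\exp(8j|z|)\prod_a2^{-|x_a|}$. We expand $F$ in monomials, noting that any positive power of $\hat\eta_x$ is $\pm\hat\eta_x$. The coefficients have polynomial growth, so the series of determinants converges locally uniformly. Its sum agrees with $f$ on $(0,+\infty)$, hence everywhere, and~\eqref{eq:type} follows.

For real $u$, the assumption on $F$ gives $|f(\sqrt n+u)|\lesssim(n+u^2)^A$. If $|u|\geq n^\epsilon$, this is $O(n^{-1}|u|^p)$ with $p\coloneqq\lceil(A+1)/\epsilon\rceil$. Hence $|f(\sqrt n+u)|\lesssim\Delta(1+|u|)^p$ on the whole real line.

We now use the Phragm\'en--Lindel\"of theorem~\cite[\S6.2]{boas}: a function that is holomorphic and $O(\exp(a|u|))$ on the half-plane $\Im u\geq0$, and bounded by $b$ on $\R$, is bounded by $b\exp(a\Im u)$. We apply it to $f(\sqrt n\pm u)/(u+\ic)^p$ and obtain
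\[
|f(\sqrt n+u)|\lesssim\Delta(1+|u|)^p\exp(8k|u|)\qquad(u\in\mathbb C),
\]
where the implied constant no longer involves $C_F$. Finally, Cauchy's formula reads
\[
\E^{(n)}F=\frac{n!}{2\pi n^n}\int_{-\pi}^\pi f\bigl(\sqrt n\exp(\ic\theta/2)\bigr)\exp\bigl(n\exp(\ic\theta)-\ic n\theta\bigr)\,d\theta.
\]
We have $|\exp(\ic\theta/2)-1|\leq|\theta|/2$ and $\cos\theta\leq1-2\theta^2/\pi^2$. By Stirling's formula and the substitution $y=\theta\sqrt n$,
\[
|\E^{(n)}F|\lesssim\Delta\int_\R(1+|y|)^p\exp\bigl(4k|y|-2y^2/\pi^2\bigr)\,dy\lesssim\Delta.\qedhere
\]
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three limit laws are determined by their moments, so it suffices to prove that the moments converge. Below, $e=e(n)$ is kept fixed while $t$ varies around $n$, and $\mu_n,\chi_n,\sigma_n$ denote the values of $\mu_t,\chi_t,\sigma_t$ at $t=n$.

If $e$ is constant then $\chi_t$ and $\sigma_t$ are $O(\sqrt t)$. By Proposition~\ref{prop:gauss}, the moments of $|\core|/\sqrt t$ are bounded, so that~\eqref{eq:rostam} holds for all moments. Proposition~\ref{prop:depoisson}, applied to $F=\bigl(\frac\pi{4\sqrt n}|\core|\bigr)^k-\E\mathsf G_e^k$, gives (a).

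For (b) and (c), after passing to subsequences we may assume that either $s_n\geq n^{2\epsilon}$ for some fixed $\epsilon\in(0,\frac18)$, or $s_n\leq n^{o(1)}$.

\emph{First case.} We are in the situation of (b), and $\sigma_n\gtrsim s_n\geq n^{2\epsilon}$. Let $t=t(n)$ be any sequence with $|\sqrt t-\sqrt n|\leq n^\epsilon$. Then $4\sqrt t-e\sim4\sqrt n-e$, so~\eqref{eq:far} holds. By Lemma~\ref{lem:constants} we have $\sigma_t\sim\sigma_n$ and $|\chi_t-\chi_n|\leq en^\epsilon=o(e\sigma_n)$. Proposition~\ref{prop:gauss} thus shows that $\E_tF\to0$, where
\[
F\coloneqq\Bigl(\frac{|\core|-\chi_n}{e\sigma_n}\Bigr)^k-\E\Nor^k.
\]
As the sequence $t(n)$ is arbitrary, the convergence is uniform in $t$. Since $|\core|\leq|\lambda|$ and $|\chi_n|\leq4n$, Proposition~\ref{prop:depoisson} applies and gives $\E^{(n)}F\to0$.

\emph{Second case.} For $|\sqrt t-\sqrt n|\leq n^{1/8}$ we have $d\leq N^{1/2+o(1)}$ and $\mu_t=\E(\sqrt tZ-e)_+$. By Lemma~\ref{lem:constants}(c), we have
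\[
\mu_n=(1+o(1))\frac{(s_n)_+^2}{8\pi}\leq n^{o(1)},
\]
and the derivative of $\mu_t$ with respect to $\sqrt t$ lies between $0$ and $4\Prob(\sqrt tZ>e)\leq n^{-1/4+o(1)}$. Hence $|\mu_t-\mu_n|\leq n^{-1/8+o(1)}$. Propositions~\ref{prop:poisson} and~\ref{prop:depoisson}, with $F=(\w)_k-\mu_n^k$, now give
\begin{equation}\label{eq:factorial}
\E^{(n)}(\w)_k=\mu_n^k+O(n^{-1/14}).
\end{equation}
This proves (c). Suppose finally that $s_n\to+\infty$. The polynomial $(w-\mu_n)^k$ is a linear combination of the $(w)_j$, with coefficients bounded by $n^{o(1)}$. By~\eqref{eq:factorial}, the moments of $\w-\mu_n$ differ by $o(1)$ from the centred moments of a Poisson variable of mean $\mu_n\to+\infty$. Thus the moments of $(\w-\mu_n)/\sqrt{\mu_n}$ converge to those of $\Nor$. Since $|\core|-\chi_n=-e(\w-\mu_n)$ under $\pl$, and $\sigma_n^2\sim\mu_n$ by Lemma~\ref{lem:constants}(c), this completes the proof of (b).
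\end{proof}

\subsection{Range of the Gamma approximation}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Write $c\coloneqq e/\sqrt n$ and $Y\coloneqq\frac{4\sqrt n}\pi\mathsf G_e$. We argue along subsequences. For constant $e$ the distance tends to $0$ by Theorem~\ref{thm:main}(a), because $\mathsf G_e$ has no atom. Assume now that $e\to+\infty$. By Lyapunov's theorem $Y$ is asymptotically normal, and
\[
\E Y=\frac{2\sqrt n}\pi\cot\frac\pi{2e}=\frac{4e\sqrt n}{\pi^2}+O\Bigl(\frac{\sqrt n}e\Bigr),\qquad\Var\,Y=\frac{4en}{\pi^2}.
\]
If $c\to0$ then, by Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:constants}(c), the variable $|\core|$ is asymptotically normal with an equivalent variance, and with centring
\[
nM(c)=\frac{4e\sqrt n}{\pi^2}-(1+o(1))\frac{e^2}{24}.
\]
So the distance tends to $0$ if and only if $e^2=o(\sqrt{en})$, that is, $e=o(n^{1/3})$.

If $c\geq c_0>0$ then $Y/(e\sqrt n)\to4/\pi^2$ in probability, while $|\core|/(e\sqrt n)-M(c)/c\to0$ in probability by Theorem~\ref{thm:main}. By Lemma~\ref{lem:constants}(b), the function $M(c)/c$ is continuous, smaller than $4/\pi^2$, and equal to $1/c$ for $c\geq4$. It thus stays away from $4/\pi^2$ on $[c_0,+\infty)$, and the distance tends to $1$.
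\end{proof}

\section{Shape of the core}\label{sec:shape}

For $m\in\Z$ we have
\begin{equation}\label{eq:rim}
\omega_{\core}(m)=\sum_{x=m}^{m+e-1}|r_x|.
\end{equation}
Indeed, both sides have increment $|r_m-1|-|r_m|$ between $m$ and $m+1$. Both equal $m$ for large $m$, because $\sum_{x=m}^{m+e-1}r_x=-m$.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(a) Put $\varsigma\coloneqq R/e$, so that $\varsigma^2=8\sqrt n/(\pi^2e)\to+\infty$. We first work under $\plt$ with $|\sqrt t-\sqrt n|\leq n^{1/8}$, where $L\asymp\varsigma^2$. All the estimates are uniform in $0\leq i<e$. By Lemma~\ref{lem:linear} we have $\E_tr_i=O(1)$. The points $x\equiv i$ that are not regular satisfy $u_x\lesssim N^{-1/4}\gamma_x$, so Lemma~\ref{lem:local} and~\eqref{eq:runner} give
\[
\Var_tr_i=\sum_{x\equiv i}\sum_{h\in e\Z}\kappa(x,x+h)=\sum_{x\equiv i}q_x(1-q_x)+o(L)\sim\frac{\sqrt t}e\int_\R q(1-q)\sim\varsigma^2,
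\]
the integral being $8/\pi^2$. The number of points of $\D(\lambda)$ in a finite set is distributed as a sum of independent Bernoulli variables~\cite{hkpv}, so its cumulants of order at least $2$ are bounded by constant multiples of its variance. Passing to the limit, the same is true of $r_i$. Hence the moments of $r_i/\varsigma$ converge to those of $\Nor$.

Consider a joint cumulant of order $m$ of copies of $r_i/\varsigma$ and $r_j/\varsigma$, in which both variables occur. By~\eqref{eq:cum1} and~\eqref{eq:runner}, the average of its absolute value over $0\leq j<e$ is $O\bigl(e^{-1}(\ell/\sqrt L)^{m-2}\bigr)$. This tends to $0$, since $e\to+\infty$, $L\geq1$ and $e\sqrt L\geq\sqrt N$. The covariance of $(r_i/\varsigma)^p$ and $(r_j/\varsigma)^p$ is a sum of products of joint cumulants, all bounded by H\"older's inequality, and each product has a factor of the above kind. Therefore $\E_tF_p^2\to0$ for every $p\geq1$, where
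\[
F_p\coloneqq\frac1e\sum_{i=0}^{e-1}(r_i/\varsigma)^p-\E\Nor^p.
\]
As $|r_i|\leq|\lambda|$, Proposition~\ref{prop:depoisson} gives $\E^{(n)}F_p^2\to0$. Under $\pl$, all the moments of the empirical measure of the $r_i/\varsigma$ thus converge in probability to those of $\Nor$. So this measure converges in probability to the law of $\Nor$ for the Wasserstein distance of order $1$. By~\eqref{eq:rim}, uniformly in $s$,
\[
R^{-1}\omega_{\core}(Rs)=\frac1e\sum_{i=0}^{e-1}|r_i/\varsigma-s|+O(1/\varsigma),
\]
and the result follows since the functions $|\cdot-s|$ are $1$-Lipschitz.

(b) We use two known facts on $\pl$. First, with probability tending to $1$, the first row and the first column of $\lambda$ are shorter than $3\sqrt n$ (see~\cite{romik}). Second, by the bulk limit theorem of~\cite{boo}, if $x_1/\sqrt n,\dots,x_k/\sqrt n$ tend to distinct limits $y_1,\dots,y_k$ then $(\eta_{x_a})_a$ converges in distribution to $(\mathsf B_{y_a})_a$.

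Fix $s$ and take $m=\lfloor s\sqrt n\rfloor$ in~\eqref{eq:rim}. By the first fact, we may restrict the sums defining the $r_x$ to $|j|\leq j_0$, with $j_0$ independent of $n$. The terms of~\eqref{eq:rim} are then bounded. By the second fact and dominated convergence, the mean of their sum divided by $\sqrt n$ tends to the stated integral, and its second moment tends to the square of this integral. This gives convergence in probability for each $s$. It is uniform because the rescaled rims are $1$-Lipschitz and, as $\core\subseteq\lambda$, agree with $|s|$ outside $[-3,3]$ with probability tending to $1$.
\end{proof}

\appendix
\section{Intermediate proofs}

\subsection{The functions \texorpdfstring{$M$ and $V$}{M and V}}\label{app:constants}

\begin{proof}[Proof of Lemma~\ref{lem:constants}]
(a) Summing an arithmetic progression gives $\sum_{j\geq1}(z-je)_+=\frac{z^2}{2e}-\frac z2+\frac e2\beta(z/e)$ for $z\geq0$. By symmetry of $T$,
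\begin{equation}\label{eq:progression}
\sum_{j\geq1}\E(T-je)_+=\frac{\E T^2}{4e}-\frac{\E|T|}4+\frac e4\E\beta(T/e).
\end{equation}
We conclude with the identities $|z|=\frac2\pi\int_0^\infty\frac{1-\cos\alpha z}{\alpha^2}d\alpha$ and $\beta(u)=\sum_{k\geq1}\frac{1-\cos2\pi ku}{\pi^2k^2}$.

(b) We have $\E Z^2=4$ and $\E|Z|=2\int_\R q(1-q)=4\pi\int_0^1u(1-u)\sin\pi u\,du=16/\pi^2$. The Fourier series of $\beta$ gives the formula for $M$, and~\eqref{eq:progression} gives
\[
\chi_t=\frac e4\,\E\Bigl[\sqrt t|Z|-e\beta\bigl(\sqrt tZ/e\bigr)\Bigr]=tM(e/\sqrt t).
\]
The two inequalities follow, since $\beta$ is $1$-Lipschitz, $\beta(0)=0$ and $\E|Z|<2$.

(c) The arcsine density at distance $y$ from an endpoint is equivalent to $1/(2\pi\sqrt y)$. By convolution the density of $Z$ tends to $1/(4\pi)$ at $4$, which gives the estimates on $Z$. We also have $q(2-y)\sim\sqrt y/\pi$, and $G(a,b)\sim ab$ as $a,b\to0$, so that
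\[
V(4-u)\sim\frac1{\pi^2}\int_0^u\sqrt{y(u-y)}\,dy=\frac{u^2}{8\pi}.
\]
The function $y\mapsto\int_\R G(q(s),q(s+y))\,ds$ is even, continuous, positive on $(-4,4)$ and zero elsewhere. Hence $V$ is continuous and positive on $(0,4)$, and $cV(c)$ is a Riemann sum that converges as $c\downarrow0$ to
\[
\frac12\iint G\bigl(q(s),q(s')\bigr)\,ds\,ds'=\int_0^{1/2}\Bigl(\int_\R\min(u,q(s))\,ds\Bigr)^2du.
\]
The inner integral is $\int_0^u4\cos\pi y\,dy=\frac4\pi\sin\pi u$, so the limit is $4/\pi^2$. Finally, $\sigma_t^2=\frac{d^2}e\cdot\frac{cV(c)}{(4-c)^2}$ with $c=e/\sqrt t$.
\end{proof}

\subsection{Uniform estimates for Bessel functions}\label{app:bessel}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Since $J_{-x}=(-1)^xJ_x$ and $\phi_{-x}=\phi_x+\pi x$, we may assume that $x\geq0$. For $x\geq2N$, the bounds follow from $|J_m|\leq(N/2)^m/m!$ and $2J'_x=J_{x-1}-J_{x+1}$. For $x\leq N/2$, we apply the method of stationary phase to $J_x=\frac1\pi\int_0^\pi\cos(N\sin\theta-x\theta)\,d\theta$ and to its derivative in $N$. The only stationary point is $\theta_x\in[\frac\pi3,\frac\pi2]$, and it is uniformly non-degenerate. This gives the two asymptotic formulas, and thus the bounds.

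For $N/2\leq x\leq2N$, put $z\coloneqq N/x$. Olver's uniform expansions~\cite[10.20.4 and 10.20.7]{nist} give, with $y\coloneqq x^{2/3}\zeta(z)$,
\begin{align*}
J_x&=\Bigl(\frac{4\zeta}{1-z^2}\Bigr)^{1/4}x^{-1/3}\Bigl[\bigl(1+O(x^{-2})\bigr)\mathrm{Ai}(y)+O(x^{-4/3})\mathrm{Ai}'(y)\Bigr],\\
J'_x&=-\frac2z\Bigl(\frac{1-z^2}{4\zeta}\Bigr)^{1/4}x^{-2/3}\Bigl[\bigl(1+O(x^{-2})\bigr)\mathrm{Ai}'(y)+O(x^{-2/3})\mathrm{Ai}(y)\Bigr].
\end{align*}
Here $\zeta(z)/(1-z)$ is smooth and positive on $[\frac12,2]$, so that $y$ has the sign of $x-N$ and $|y|\asymp|x-N|/N^{1/3}$. Moreover, $\frac23|y|^{3/2}=\phi_x+\frac\pi4$ when $x<N$. By~\cite[\S9.7]{nist}, both $(1+|y|)^{1/4}\mathrm{Ai}(y)$ and $(1+|y|)^{-1/4}\mathrm{Ai}'(y)$ are $O\bigl(\exp(-\frac23y_+^{3/2})\bigr)$, which gives the bounds. For $x\leq N-N^{1/3}$, the same reference gives
\[
\sqrt\pi\,|y|^{1/4}\mathrm{Ai}(y)=\cos\phi_x+O(|y|^{-3/2}),\qquad\sqrt\pi\,|y|^{-1/4}\mathrm{Ai}'(y)=\sin\phi_x+O(|y|^{-3/2}).
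\]
As $|y|^{3/2}\asymp Nq_x^3$ and $z=1/\cos\theta_x$, the asymptotic formulas follow.
\end{proof}

\end{document}
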